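\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title[A short proof that the Fibonacci numbers are not an AU set]
{A short proof that the Fibonacci numbers are not an additive uniqueness set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Park recently settled a question of Spiro by finding a multiplicative function
$f:\N\to\N$, different from the identity, such that
\[
 f(F_n+F_m)=f(F_n)+f(F_m)\qquad(n,m\geq1),
\]
where $F_n$ is the $n$th Fibonacci number.  We give a short proof of this
result that uses only the Fibonacci recurrence and can be checked by hand.
The same argument recovers Park's criterion for further counterexamples and
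yields one that lies outside that criterion.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}

A set $E$ of positive integers is an \emph{additive uniqueness set} (an
\emph{AU set}) for multiplicative functions if the identity is the only
multiplicative $f:\N\to\mathbb C$ with
\[
 f(a+b)=f(a)+f(b)\qquad(a,b\in E).
\]
The notion goes back to Spiro \cite{Spiro1992}.  She showed in 1992 that the
primes have this property once functions vanishing at all primes are excluded,
and she raised the corresponding question for the Fibonacci numbers.

In September 2026 Park \cite{Park2026} showed that the answer is no, even for
functions with positive integer values.  His example interchanges the two
prime factors of
\[
 F_{31}=557\cdot2417,
\]
and the work lies in proving that a sum of two Fibonacci numbers is divisible
by both primes or by neither.  Park treats each prime $\ell$ separately.  From
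its rank of apparition, the addition formula and Cassini's identity, he obtains
an element $c_\ell$ of order four and a normal form
$F_n\equiv c_\ell^{e(n)}F_{i(n)}\pmod\ell$ for $31\nmid n$.  A table of fourth
powers and a division into cases then turn $\ell\mid F_n+F_m$ into a condition
on $n$ and $m$ that is the same for both primes.  We know of no other proof in
the literature.

In this note we reduce modulo $F_{31}$ itself.  Every Fibonacci number then
becomes, up to sign, a small Fibonacci number.  This fact, for any Fibonacci
modulus, was proved by Halton \cite{Halton1964} in answer to Brother Alfred
\cite{Alfred1964}, and we reprove what we need in a few lines.  The small
representatives stay distinct modulo each of the two primes, so a congruence
between them modulo either prime is an equality.  Thus we never have to find
out which sums are divisible by $557$ or $2417$.  The ranks of apparition, the
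element of order four, the normal form, the fourth powers and the cases all
drop out.  The two primes and the idea of interchanging them are Park's, and
our proof, like his, ends by checking that finitely many residues are distinct.

Section~\ref{sec:explicit} contains the whole proof.  The later sections are
supplements: Section~\ref{sec:criterion} states the argument for other moduli
and deduces Park's general criterion, and Section~\ref{sec:further} gives an
additional example.

\section{The counterexample}\label{sec:explicit}

Let $F_0=0$, $F_1=1$ and $F_{n+2}=F_{n+1}+F_n$ for all $n\in\Z$, so that
$F_{-n}=(-1)^{n+1}F_n$.  The numbers
\[
 p=557,\qquad q=2417
\]
are prime, and $pq=1346269=F_{31}$.  Following Park, let $f:\N\to\N$ be the
multiplicative function with
\begin{equation}\label{eq:f}
 f(p^a)=p^{a-1}q,\qquad f(q^a)=q^{a-1}p\qquad(a\geq1)
\end{equation}
that fixes every other prime power.  It is not the identity, because $f(p)=q$.
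However, $f(p^aq^b)=p^aq^b$ for $a,b\geq1$, so $f$ fixes every positive
integer that is divisible by both of $p,q$ or by neither.

\begin{theorem}[Park]\label{thm:main}
For all integers $n$ and $m$,
\begin{equation}\label{eq:key}
 p\mid F_n+F_m\quad\Longleftrightarrow\quad q\mid F_n+F_m.
\end{equation}
Consequently $f(F_n+F_m)=f(F_n)+f(F_m)$ for all $n,m\geq1$, and the positive
Fibonacci numbers are not an AU set, even for multiplicative functions with
values in $\N$.
\end{theorem}

\begin{proof}
The sequence $(F_{n+31}+F_{n-31})_{n\in\Z}$ obeys the Fibonacci recurrence,
and its terms at $n=0$ and $n=1$ are $2F_{31}$ and $F_{32}-F_{30}=F_{31}$.  All
its terms are therefore multiples of $F_{31}$.  So, modulo $F_{31}$, shifting
an index by $62$ only changes the sign, and every $F_n$ is congruent to
$\pm F_j$ for some $0\leq j\leq31$.  As $F_1=F_2$, $F_{30}\equiv-F_{29}$ and
$F_{31}\equiv0$, every $\pm F_n$ is congruent modulo $F_{31}$ to a member of
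\[
 S=\{0,\pm F_2,\pm F_3,\dots,\pm F_{29}\}.
\]

The recurrence gives the following residues of least absolute value for
$F_2,F_3,\dots,F_{29}$.  Modulo $557$ they are
{\small\setlength{\arraycolsep}{2pt}
\[
\begin{array}{*{14}{r}}
1&2&3&5&8&13&21&34&55&89&144&233&-180&53\\
-127&-74&-201&-275&81&-194&-113&250&137&-170&-33&-203&-236&118
\end{array}
\]
}%
and modulo $2417$ they are
{\small\setlength{\arraycolsep}{2pt}
\[
\begin{array}{*{14}{r}}
1&2&3&5&8&13&21&34&55&89&144&233&377&610\\
987&-820&167&-653&-486&-1139&792&-347&445&98&543&641&1184&-592\rlap{.}
\end{array}
\]
}%
In each list the absolute values are nonzero and distinct.  Hence the members
of $S$ are pairwise incongruent modulo $p$, and also modulo $q$.

Now choose $s,t\in S$ with $F_n\equiv s$ and $-F_m\equiv t\pmod{pq}$.  If
either prime divides $F_n+F_m$, then $s\equiv t$ modulo that prime, so $s=t$
and $pq\mid F_n+F_m$.  This proves \eqref{eq:key}.  It follows that, for
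$n,m\geq1$, the function $f$ fixes $F_n+F_m$, $F_n=F_n+F_0$ and $F_m=F_m+F_0$,
which gives the functional equation.
\end{proof}

\section{A criterion for other moduli}\label{sec:criterion}

The index $31$ mattered only in the two lists.  The argument applies to other
Fibonacci moduli, and also to the Lucas numbers $L_r=F_{r-1}+F_{r+1}$.

\begin{theorem}\label{thm:criterion}
Let $r\geq4$, and let $(M,k)$ be either $(F_r,r-2)$ or $(L_r,r)$.  Let $p$ and
$q$ be distinct prime factors of $M$, and suppose that
\begin{equation}\label{eq:list}
 0,\ \pm F_2,\ \pm F_3,\ \dots,\ \pm F_k
\end{equation}
are pairwise incongruent modulo each of them.  Then \eqref{eq:key} holds for
all integers $n,m$, and the function defined by \eqref{eq:f} satisfies
$f(F_n+F_m)=f(F_n)+f(F_m)$ for all $n,m\geq1$.
\end{theorem}

\begin{proof}
We use the classical identities
\[
 F_{n+r}-(-1)^rF_{n-r}=F_rL_n,\qquad
 F_{n+r}+(-1)^rF_{n-r}=L_rF_n,
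\]
which hold for $n=0,1$ and hence, by the recurrence, for all $n$.  They show
that shifting an index by $2r$ changes at most the sign modulo $M$.  So every
$F_n$ is congruent to some $\pm F_j$ with $0\leq j\leq r$.  We have $F_1=F_2$,
and when $M=F_r$ we also have $F_{r-1}\equiv-F_{r-2}$ and $F_r\equiv0$.  Thus
\eqref{eq:list} represents every $\pm F_n$ modulo $M$, and therefore modulo
$pq$.  The last paragraph of the proof of Theorem~\ref{thm:main} now applies,
with \eqref{eq:list} in place of $S$.
\end{proof}

Recall that the \emph{rank of apparition} of a prime $\ell$ is the first index
$r\geq1$ with $\ell\mid F_r$.  Park's criterion
\cite[Theorem~4.1]{Park2026} is a special case of
Theorem~\ref{thm:criterion}.

\begin{corollary}[Park]\label{cor:park}
Let $p$ and $q$ be distinct odd primes with the same odd rank of apparition
$r\geq5$.  If the numbers $F_i^4$, $2\leq i\leq(r-1)/2$, are pairwise
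incongruent modulo each of $p$ and $q$, then the conclusions of
Theorem~\ref{thm:criterion} hold.
\end{corollary}

\begin{proof}
Work modulo $\ell\in\{p,q\}$.  Catalan's identity
$F_a^2-F_{a+b}F_{a-b}=(-1)^{a-b}F_b^2$, with $a=r-i$ and $b=i$, gives
$F_{r-i}^2\equiv-F_i^2$.  Hence $F_2^2,\dots,F_{r-2}^2$ are congruent, in some
order, to the numbers $\pm F_i^2$ with $2\leq i\leq(r-1)/2$.  These are
nonzero because $\ell$ has rank $r$.  They are distinct because $\ell$ is odd
and the $F_i^4$ are distinct.  Therefore $0,\pm F_2,\dots,\pm F_{r-2}$ are
distinct, and Theorem~\ref{thm:criterion} applies with $M=F_r$.
\end{proof}

\section{A further counterexample}\label{sec:further}

Consider the prime factorization
\[
 L_{32}=4870847=1087\cdot4481.
\]
The numbers $F_2=1,\dots,F_{14}=377$ are less than half of either prime.  The
residues of least absolute value of $F_{15},\dots,F_{32}$ are as follows.
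{\footnotesize\setlength{\arraycolsep}{3pt}
\[
\begin{array}{c|*{9}{r}}
j&15&16&17&18&19&20&21&22&23\\ \hline
F_j\bmod1087&-477&-100&510&410&-167&243&76&319&395\\
F_j\bmod4481&610&987&1597&-1897&-300&-2197&1984&-213&1771\\[3mm]
j&24&25&26&27&28&29&30&31&32\\ \hline
F_j\bmod1087&-373&22&-351&-329&407&78&485&-524&-39\\
F_j\bmod4481&1558&-1152&406&-746&-340&-1086&-1426&1969&543
\end{array}
\]
}%
For each prime, the absolute values for $2\leq j\leq32$ are nonzero and
distinct.  By Theorem~\ref{thm:criterion}, taking $p=1087$ and $q=4481$ in
\eqref{eq:f} gives another counterexample.  Both primes divide
$F_{64}=F_{32}L_{32}$, so their ranks of apparition divide $64$ and are even.
This pair is therefore not covered by Corollary~\ref{cor:park}.

\section{Concluding remarks}

A finite computation remains in the proof of Theorem~\ref{thm:main}, but it
involves only addition.  Of the entries in its two lists, $27$ are unreduced
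Fibonacci numbers, and each of the other $29$ is the sum of its two
predecessors modulo the prime.  The lists also carry their own check: two more
steps give $-118,0$ modulo $557$ and $592,0$ modulo $2417$, in agreement with
$F_{31}=557\cdot2417$.

Park asks whether infinitely many pairs of primes can be interchanged in this
way.  Theorem~\ref{thm:criterion} enlarges the supply of candidates, but it
does not decide that question.

\end{document}
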